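# A short proof of the vanishing theorem for the η-complete motivic sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, in a larger range, of the theorem of Ormsby, Röndigs and Østvær that the η-complete Milnor–Witt stems in degrees 1 and 2 modulo 4 vanish in high weights. The Andrews–Miller theorem is replaced by the homology of one derivation. The computation of slice differentials is replaced by the facts that $\eta_{\rm top}^4=0$ and $-1\ne1$. We also show that the literal sheaf form of the theorem needs a finiteness hypothesis on the field.

## 1. Introduction

Let $F$ be a field of exponential characteristic $q\neq2$, let $\mathbf 1$ be the motivic sphere over $F$, and let $\hat{\mathbf 1}=\lim_k\mathbf 1/\eta^k$. For a smooth $F$-scheme $U$ put
$$\pi_{m+n\alpha}X(U)=[S^m\wedge\mathbb G_m^{\wedge n}\wedge U_+,X].$$
We omit $U$ when it is $\operatorname{Spec}F$, and write $\underline\pi_{m+n\alpha}X$ for the associated Nisnevich sheaf.

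### Known results

The main theorem of Ormsby, Röndigs and Østvær [ORØ, Theorem 1.1] asserts that $\underline\pi_{m+n\alpha}\hat{\mathbf 1}[1/q]=0$ if $m<0$, or if
$$m>0,\qquad m\equiv1,2\pmod 4,\qquad 2n>\max\{3m+5,4m\}.$$
Its proof imports three substantial results:

1. Andrews and Miller's computation of the $\alpha_1$-inverted Novikov $E_2$-term, with its range of validity [AM]. This uses a localised algebraic Novikov spectral sequence with infinitely many differentials.
2. The slices of the sphere and the convergence of its slice tower [RSØ].
3. Three infinite families of slice differentials [RSØ].

Later work computes much more after inverting $\eta$, using Witt or hermitian K-theory. Ormsby and Röndigs [OR] determine the whole first slice differential, and Bachmann and Hopkins [BH] compute the homotopy of $\mathbf 1[\eta^{-1}]$. I know of no earlier proof of the vanishing theorem simpler than the original.

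### Results

Call $(m,n)$ **admissible** if $m<0$, or if
$$m>0,\qquad m\equiv1,2\pmod4,\qquad 2n>3m+2.$$

**Theorem 1.** Let $(m,n)$ be admissible.

**(a)** Over every field $F$ with $q\ne 2$, the group $\pi_{m+n\alpha}\hat{\mathbf 1}[1/q]$ and the sheaf $\lim_k\underline\pi_{m+n\alpha}(\mathbf 1[1/q]/\eta^k)$ are zero.

**(b)** If $\operatorname{vcd}_2F=\operatorname{cd}_2F(\sqrt{-1})$ is finite, the sheaf $\underline\pi_{m+n\alpha}\hat{\mathbf 1}[1/q]$ is zero.

**(c)** The hypothesis in (b) cannot be dropped. There is a field $F\supset\mathbb C$ over which $\underline\pi_{-1+n\alpha}\hat{\mathbf 1}$ and $\underline\pi_{2+n\alpha}\hat{\mathbf 1}$ are nonzero for all $n\ge6$.

Parts (b) and (c) concern a step that [ORØ] passes over. That paper shows that certain $E_2$-sheaves vanish, and concludes that the homotopy sheaf of the limit vanishes. But inverse limits do not commute with stalks, and by (c) the conclusion, read literally, is false in both of its cases over some very large fields. Over an arbitrary field one should take homotopy groups, or sheafify before taking the limit, as in (a).

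The correction costs nothing in the integral applications [ORØ, Theorems 1.4 and 1.5]. They hold without a finiteness hypothesis, in the larger range.

**Corollary 2.** Let $(m,n)$ be admissible with $m>0$. If $F$ is nonreal, or if the topological stable stem $\pi_m^{\rm top}$ is a 2-group, then $\underline\pi_{m+n\alpha}\mathbf 1[1/q]=0$.

### What is simpler

The vanishing of the groups is proved in §§2–4, without citing any of the three results above. Section 5 treats sheaves.

* Modulo $(2,v_1)$, the rule $v_{i+1}\mapsto v_i^2$ is the actual differential on a quotient of the cobar complex. Its homology is two-dimensional, and two exact sequences then give the Andrews–Miller theorem.
* We filter $\hat{\mathbf 1}$ directly by means of $MGL$. Completeness of this filtration is immediate.
* Only one nonzero differential is needed, and only over an algebraically closed field. It is forced by $\eta_{\rm top}^4=0$.

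Several ideas are borrowed. Proving vanishing at an $E_2$-page is the strategy of [ORØ]. Comparison with an exterior Hopf algebra goes back to Adams. It is used in [AM] on an associated graded object, where $v_{i+1}\mapsto v_i^2$ appears as a later differential. Resolving slices by $MGL$ is Voevodsky's idea, developed by Levine and in [RSØ]. Our one differential is the motivic form of Novikov's $d_3\alpha_3=\alpha_1^4$. The filtration by Milnor K-theory in §4 is a variant of Hill's $\rho$-Bockstein filtration.

## 2. The Novikov $E_2$-term above a line

We grade by weight, which is half the topological degree. Let $\Omega_w$ be the weight $w$ part of the normalised cobar complex of $(MU_*,MU_*MU)$. Index it homologically by $j=w-s$, where $s$ is the cobar degree. It is a complex of finitely generated free groups in degrees $0\le j\le w$. Put
$$E_{j,w}=H_j(\Omega_w)=\operatorname{Ext}^{w-j,2w}_{MU_*MU}(MU_*,MU_*).$$
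These groups are finite for $w>0$. Let $h=\alpha_1$ generate $E_{0,1}=\mathbb Z/2$, and put $\bar E=h^{-1}E$.

Call $(j,w)$ **high** if $2w-3j\ge4$, or if $2w-3j=3$ and $j\equiv1\pmod 4$. Increasing $2w-3j$ preserves this property. Admissible pairs with $m>0$ are high.

We use standard formulas for $BP$ [Ra, Appendix A2 and §4.3] and Adams's classical vanishing line [Ad; Ra, Theorem 3.4.5]. The latter says that the cohomology $\operatorname{Ext}^{s,s+j}$ of the mod 2 Steenrod algebra vanishes for $0<j<2s-3$, and also for $0<j=2s-3$ unless $s\equiv3\pmod4$. In particular it vanishes when $j>0$ and $(j,s+j)$ is high.

**Proposition 3.** There are classes $u\in E_{2,3}$ and $\sigma\in E_{3,4}$ such that the monomials
$$h^bu^c\sigma^e\qquad(b\in\mathbb Z,\ c\ge0,\ e\in\{0,1\})$$
form an $\mathbb F_2$-basis of $\bar E$. The map $E_{j,w}\to\bar E_{j,w}$ is bijective if $(j,w)$ is high, and surjective if $2w\ge3j$.

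*Proof.* Localise at a prime $p$ and use $(A,\Gamma)=(BP_*,BP_*BP)$, with Hazewinkel generators $v_i$. Write $E(M)$ for the cohomology of a comodule $M$, indexed as above.

Filter $A/p$ or $A/(p,v_1)$ by powers of $(v_1,v_2,\dots)$, and refine by weight. This filtration is finite in each weight, and its quotients are copies of $\mathbb F_p$ in weights $i\ge0$. Such a copy contributes to bidegree $(j,w)$ what $\mathbb F_p$ has in bidegree $(j-i,w-i)$, where $2w-3j$ is larger by $i$. The vanishing ranges below therefore pass from $\mathbb F_p$ to these comodules. The cobar complex of $\mathbb F_p$ is that of the Hopf algebra $P=\mathbb F_p[t_1,t_2,\dots]$.

**Step 0: odd primes.** May's spectral sequence [Ra, §3.2] bounds the cohomology of $P$ by an exterior algebra on classes with $(s,w)=(1,p^k(p^i-1))$, tensored with a polynomial algebra on classes with $(s,w)=(2,p^{k+1}(p^i-1))$. Here $i\geq1$ and $k\ge 0$. All these classes have $w\ge3s$, except for one exterior class in $(1,2)$ when $p=3$.

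Hence $E(\mathbb F_p)$ vanishes for $w<3s-1$, that is, for $2w-3j>1$. So does $E(A/p)$, and so does $E(A)$ by Nakayama's lemma. From now on $p=2$, and $h=[t_1]$.

**Step 1: modulo $(2,v_1)$.** Let $R=A/(2,v_1)=\mathbb F_2[v_2,v_3,\dots]$, with formal group law $G$. The logarithm $\ell(x)=\sum\ell_ix^{2^i}$ over $A\otimes\mathbb Q$ satisfies $2\ell_k=\sum_{i<k}\ell_iv_{k-i}^{2^i}$. By induction $2^k\ell_k\in(2,v_1)$ for $k>0$, so $\ell'(x)\equiv1$. Therefore
$$x+_Gy\equiv x+y\pmod{y^2}.$$

Recall that $\Gamma$ classifies strict isomorphisms $f(x)=\sum^Gt_ix^{2^i}$ from $G'=\eta_RG$ to $G$. Over $R$, those with $t_1^2=t_2=t_3=\dots=0$ are therefore
$$f(x)=x+tx^2,\qquad t^2=0.$$
They compose by adding the $t$'s. Thus $R[t]/t^2$ is a quotient Hopf algebroid of $\Gamma$, with $t$ primitive.

To find its right unit, put $v_i'=\eta_Rv_i$ and use $[2]_G(f(x))=f([2]_{G'}(x))$. Since $f(x)^2=x^2$, this reads
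$$\sum\nolimits^Gv_ix^{2^i}=\sum\nolimits^Gf(v_i'x^{2^i})=\sum\nolimits^G\big(v_i'+t(v_{i-1}')^2\big)x^{2^i}.$$
So $v_i'=v_i+tv_{i-1}^2$. The cobar complex of the quotient is consequently $R[h]$ with differential $h\partial$, where $\partial$ is the derivation
$$\partial v_2=0,\qquad\partial v_{i+1}=v_i^2\quad(i\ge2).$$
As a complex, $R$ is the tensor product of $\mathbb F_2\{1,v_2\}$ with the complexes $\mathbb F_2[v_i^2]\{1,v_{i+1}\}$ for $i\ge2$. Each of the latter has homology $\mathbb F_2$. Hence
$$H(R,\partial)=\mathbb F_2\{1,v_2\}.$$

For a comodule $M$ killed by $(2,v_1)$, let $K(M)$ be the kernel of the surjection from its cobar complex over $\Gamma$ to its cobar complex over $R[t]/t^2$. The functor $K$ is exact. Since $P$, graded by weight, is the dual Steenrod algebra, $K(\mathbb F_2)$ is the part with $j>0$ of the classical cobar complex. By Adams's theorem it has no homology in high bidegrees. Neither, then, has $K(R)$. So $E(R)\to H(R[h])$ is injective in high bidegrees.

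The formulas $\eta_Rv_1=v_1+2t_1$ and $\eta_Rv_2\equiv v_2+v_1t_1^2+v_1^2t_1\pmod2$ show that $v_1^4+8v_1v_2$ is invariant modulo 16. Let $\sigma\in E_{3,4}(A)$ be the familiar class
$$\sigma=\big[\tfrac1{16}(\eta_R-\eta_L)(v_1^4+8v_1v_2)\big].$$
Setting $v_1=t_1^2=t_2=0$ shows that $\sigma$ maps to $v_2h$. Thus **in high bidegrees, $E(R)$ has as basis the monomials $h^b\sigma^e$**, with $b\ge0$ and $e\in\{0,1\}$.

**Step 2: modulo 2.** Consider the exact sequence
$$E_{j-1,w-1}(A/2)\xrightarrow{\,v_1\,}E_{j,w}(A/2)\longrightarrow E_{j,w}(R).$$
By induction on $j$, the monomials $v_1^ah^b\sigma^e$ span $E(A/2)$ in high bidegrees. The second map is onto in all high bidegrees, so the first is injective when $w$ is large compared with $j$. The same induction then shows that the monomials are independent for such $w$. Multiplying a relation by a power of $h$ shows that they are independent in every bidegree.

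**Step 3: integrally.** Let $\delta:E(A/2)\to E(A)$ be the connecting map. Its reduction $\beta$ is a derivation of $E(A/2)$ with $\beta v_1=h$ and $\beta h=\beta\sigma=0$. In a high bidegree, $E(A)/2$ embeds in $\ker\beta$, which is spanned by the monomials with $a$ even.

The monomial $v_1^ah^b\sigma^e$ has $2w-3j=2b-a-e$. If this is nonnegative, then $b\ge1$ or the monomial is 1. When $b\geq 1$ and $a$ is even, the monomial is the reduction of
$$\delta(v_1^{a+1}h^{b-1}\sigma^e),$$
a class of order 2. By Nakayama's lemma these classes generate $E(A)$ in high bidegrees. There, reduction identifies $E(A)$ with the span of the monomials with $a$ even. All the assertions follow, with $u=\delta(v_1^3)$, whose reduction is $v_1^2h$. ∎

## 3. A filtration of the η-complete sphere

From now on $q$ is inverted. It does not matter whether we invert before or after completing. Indeed, for $q>1$ the cofibre of $\hat{\mathbf 1}[1/q]\to(\mathbf 1[1/q])^\wedge_\eta$ vanishes modulo $\eta$ and modulo 2, while $4\eta=0$ over $\mathbb F_q$.

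We use four foundational facts. The first three also underlie the original proof. The fourth is the motivic form of Bousfield's convergence theorem.

**(F1)** Let $H$ be the motivic cohomology spectrum. Then $\pi_{a+b\alpha}H(U)=0$ if $b>0$ or $a<-\dim U$. For $b=0$ and $U$ connected, it is $\mathbb Z[1/q]$ concentrated in degree $a=0$. Also $\pi_{-i\alpha}H=K^M_i(F)$. By the Milnor conjecture [Vo], the homotopy ring of $H\mathbb F_2$ is $k_*[\tau]$, where $k_*=K_*^M(F)/2$ and $|\tau|=1-\alpha$.

**(F2)** The slice filtration $f_w$ is multiplicative [GRSØ], and $s_0\mathbf 1=H$ [Le].

**(F3)** The spectrum $f_wMGL$ is $w$-connective for Morel's homotopy $t$-structure. The map $MU_{2w}\to\pi_{w+w\alpha}MGL$ induces an equivalence $\Sigma^{w+w\alpha}H\otimes MU_{2w}\simeq s_wMGL$. This is due to Hopkins, Morel, Hoyois and Spitzweck [Ho, §8; Sp].

**(F4)** $\hat{\mathbf 1}\simeq\operatorname{Tot}MGL^{\wedge\bullet+1}$ (Mantovani; see [BØ, §2.1]).

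Define a multiplicative filtration of $Y^0=\hat{\mathbf 1}$ by
$$Y^w=\operatorname{Tot}f_w(MGL^{\wedge\bullet+1}),\qquad \mathrm{gr}^w=Y^w/Y^{w+1}.$$

As in topology, $MGL\wedge MGL=MGL[b_1,b_2,\dots]$, where the $b_i$ are the coefficients of the isomorphism between the two formal group laws. So there is a map of cosimplicial rings $\pi_{2*}MU^{\wedge\bullet+1}\to\pi_{*+*\alpha}MGL^{\wedge\bullet+1}$, and (F3) extends to all smash powers. Since limits commute, the connectivity statement gives
$$\lim_wY^w=0.$$

By the weight zero part of (F1), the monoidal functor $H\otimes-$ from the derived $\infty$-category of $\mathbb Z[1/q]$ to $H$-modules is fully faithful. The identification of the slices therefore respects the cosimplicial structure and products coherently. Totalising, and using that $\Omega_w$ is bounded, gives
$$\mathrm{gr}^w\simeq\Sigma^{w\alpha}H\otimes\Omega_w.\tag{1}$$
This is compatible with products and field extensions. Additively, $\Omega_w$ splits as the sum of its homology groups $E_{j,w}$.

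Put $D_{m,n,w}=\pi_{m+n\alpha}\mathrm{gr}^w$. This is a ring, and the first differential
$$d:D_{m,n,w}\to D_{m-1,n,w+1}$$
is a derivation. We call $m$ the degree. By (F1), $D_{m,n,w}=0$ if $m<0$ or $w<n$, and $D_{j,w,w}=E_{j,w}$. In particular all classes of degree 0 are cycles. These include $h$ and $K_*^M(F)$.

**Lemma 4.** Fix $m,n$ and write $\pi=\pi_{m+n\alpha}$. Let $\dots\to Z^1\to Z^0=Z^{-1}$ be a tower whose complex $\big(\pi_{*+n\alpha}(Z^*/Z^{*+1}),d\big)$ is exact in degree $m$. Put
$$J^w=\operatorname{im}(\pi Z^{w+1}\to\pi Z^w).$$
Then each map $J^w\to J^{w-1}$ is onto. If $\lim Z^w=0$, then all $J^w$ vanish, including $J^{-1}=\pi Z^0$.

*Proof.* The leading term of $x\in\pi Z^w$ is a cycle, so it equals some $dy$. Subtract from $x$ the image of $y$ under the connecting map. The result lifts to $Z^{w+1}$ and has the same image as $x$ in $\pi Z^{w-1}$. This proves surjectivity.

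Each $J^w$ is thus a quotient of $\lim J^w\subset\lim\pi Z^w$. The last group is a quotient of $\pi\lim Z^w$ by the Milnor sequence. ∎

## 4. Proof of the vanishing theorem

**Proposition 5.** Over every field with $q\ne2$, if $(m,n)$ is admissible then $D_{*,n,*}$ is exact in degree $m$.

By Lemma 4, this proves that $\pi_{m+n\alpha}\hat{\mathbf 1}=0$.

*Proof.* For $m<0$ the groups themselves vanish. So let $m>0$.

**Step 1: invert $h$.** Put $\bar D=h^{-1}D$. If $w\ge n$, then $(j,w)$ is high for all $j\le m$, and $2w\ge3(m+1)$. By Proposition 3, the cone of $\Omega_w\to(h^{-1}\Omega)_w$ has homology only in degrees $\ge m+2$.

By (1) and (F1), the map $D_{*,n,w}\to\bar D_{*,n,w}$ is therefore bijective in degrees $\le m$ and onto in degree $m+1$. For $w<n$ both sides vanish. It now suffices to show that $\bar D$ is exact in all degrees congruent to 1 or 2 modulo 4.

**Step 2: pass to the algebraic closure.** The groups $\bar E_{j,w}$ are $\mathbb F_2$-vector spaces. So (1) and (F1) give an isomorphism of $k_*$-modules, natural in $F$,
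$$\bar D(F)\cong k_*\otimes\mathbb F_2[\tau]\otimes\bar E.$$
The differential is $k_*$-linear. Extension to an algebraic closure $\bar F$ is reduction modulo $k_{>0}$. Hence the subcomplexes $k_{\ge i}\bar D(F)$ have successive quotients $k_i\otimes\bar D(\bar F)$. This filtration is finite in each tridegree, since $i\le w-n$. We may thus assume that $F$ is algebraically closed.

Now $k_*=\mathbb F_2$, so the homotopy ring of $H^\wedge_2$ is $\mathbb Z_2[\tau]$. By (1), the 2-completion of $\mathrm{gr}^*$ has homotopy ring $\mathbb Z_2[\tau]\otimes E$. For $w>0$ this is the 2-primary part of $D$, because $E_{j,w}$ is finite. Consequently
$$\bar D=\bar E[\tau]\quad\text{as rings.}$$

**Step 3: one differential.** Let $\eta_{\rm top}\in\pi_1Y^0$ be the image of the topological Hopf map. It lifts to some $\theta\in\pi_1Y^1$, because $\pi_1H=0$. The leading term of $\theta$ lies in $D_{1,0,1}=\{0,\tau h\}$.

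If this term were zero, $\eta_{\rm top}$ would lift to $Y^2$. Its image in $\pi_1MGL$ would then come from $\pi_1f_2MGL=0$. But its further image in $\pi_1KGL=F^\times[1/q]$ is the determinant of a transposition, namely $-1\ne1$. So $\theta$ has leading term $\tau h$. In particular $d\tau=0$ in $\bar D$.

Localise at 2. Then $\pi_5\mathrm{gr}^w=0$ for $w\le2$. For $w=0$ this is (F1), and for $w=1,2$ the group is $\tau^wE_{5-w,w}=0$. Hence $\pi_4Y^3\to\pi_4Y^0$ is injective.

Since $\eta_{\rm top}^4=0$, the class $\theta^4\in\pi_4Y^4$ already dies in $Y^3$. Thus $\tau^4h^4=d(\tau^3x)$ for some $x\in E_{2,3}$. As $\bar E_{2,3}=\{0,u\}$, we obtain
$$du=\tau h^4\quad\text{in }\bar D.$$

Finally $d\sigma\in\tau\bar E_{1,5}=0$. The Leibniz rule gives
$$d(\tau^ih^bu^c\sigma^e)=c\,\tau^{i+1}h^{b+4}u^{c-1}\sigma^e.$$
The homology of $\bar D$ therefore has basis $h^bu^{2c}\sigma^e$. These classes have degree $4c+3e$, which is 0 or 3 modulo 4. ∎

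## 5. Sheaves

Let $U$ be smooth and connected, with function field $L$, and let $p:\operatorname{Spec}L\to\operatorname{Spec}F$. The generic stalk of $\underline\pi_{m+n\alpha}X$ on $U$ is $\pi_{m+n\alpha}p^*X$. A section over $U$ is determined by its generic germ [Mo, §6].

**End of the proof of Theorem 1(a).** The sections of $\lim_k\underline\pi_{m+n\alpha}(\mathbf 1/\eta^k)$ over $U$ embed in $\lim_k\pi_{m+n\alpha}(\mathbf 1_L/\eta^k)$. This is a quotient of $\pi_{m+n\alpha}\hat{\mathbf 1}_L$, which vanishes by §4 applied to $L$. ∎

The tower $p^*Y^w$ has the same graded pieces as the tower constructed over $L$, but its limit need not vanish. This is the issue in (b) and (c).

### Finite virtual cohomological dimension

Let $\rho=[-1]\in\pi_{-\alpha}\mathbf 1$. As in [ORØ], we use Bachmann's theorem [Ba]: $\mathrm{SH}(F)[\rho^{-1}]$ is the category of sheaves of spectra on the profinite space $X_F$ of orderings of $F$, compatibly with field extension.

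**Lemma 6.** Suppose $\operatorname{vcd}_2F<\infty$, and fix $m,n,r$. For all large $w$,
$$\pi_{m'+n'\alpha}(Y^w/\rho)(U)=0\qquad(m'\le m+1,\ n'\le n,\ \dim U\le r).$$
In particular, inverting $\rho$ does not change $\pi_{m+n\alpha}Y^w(U)$.

*Proof.* Let $K/F$ have transcendence degree at most $r$. Then $\rho:k_i(K)\to k_{i+1}(K)$ is bijective for $i>\operatorname{vcd}_2F+r$, by the Galois cohomology sequence of $K(\sqrt{-1})/K$. So $\pi_{a+b\alpha}(H\mathbb F_2/\rho)$ vanishes over all such $K$ once $a+b$ is below some constant. By the coniveau spectral sequence, the same holds over all $U$ with $\dim U\le r$, with another constant.

Only the summands $\Sigma^{j+w\alpha}H\otimes E_{j,w}$ of $\mathrm{gr}^w$ with $j\le m+1+r$ can contribute in our range. For large $w$ these $E_{j,w}$ have order at most 2, and they contribute groups with $a+b\le m+1+n-w$. The claim therefore holds for $\mathrm{gr}^w$. The groups for $Y^w$ then form a tower of surjections with zero limit. ∎

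**Proof of Theorem 1(b).** Take $r=\dim U$ and $w$ large. By Lemma 4 and Proposition 5, the map $Y^{w+1}\to Y^w$ is zero on $\pi_{m+n\alpha}$ over $F$. By Lemma 6 this remains true after inverting $\rho$.

Global sections of abelian sheaves on a profinite space form an exact and faithful functor. So the corresponding map of homotopy sheaves on $X_F$ is zero, and so is its pullback to $X_L$. Lemma 6, applied to the open subsets of $U$, now shows that $p^*Y^{w+1}\to p^*Y^w$ is zero on $\pi_{m+n\alpha}$.

Thus $J^w=0$ for the tower $p^*Y$. By Lemma 4 and Proposition 5 over $L$, this group surjects onto the stalk $\pi_{m+n\alpha}p^*Y^0$. ∎

**Proof of Corollary 2.** By passage to generic stalks and continuity, it suffices to treat the group $\pi_{m+n\alpha}\mathbf 1$ over a finitely generated field $F$. Then $\operatorname{vcd}_2F<\infty$. Over such a field, $\mathbf 1/2\to\hat{\mathbf 1}/2$ is an isomorphism on homotopy groups [HKO, Theorem 1; BH, §5].

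Let $N$ be the fibre of $\mathbf 1\to Y^0$, and let $N^w$ be the fibre of $\mathbf 1\to Y^0/Y^w$. Both 2 and $\eta$ act invertibly on the homotopy groups of $N$. So does $\rho$, because $\eta(2+\rho\eta)=0$. The fibre sequence $N\to N^w\to Y^w$ and Lemma 6 give, for large $w$,
$$\pi_{m+n\alpha}N^w=\pi_{m+n\alpha}N^w[\rho^{-1}].$$

This group is killed by a power of 2. Indeed, $2\rho=0$ on each $\mathrm{gr}^i$. Moreover $\pi_{m+n\alpha}\mathbf 1[\rho^{-1}]$ is the group of locally constant functions $X_F\to\pi_m^{\rm top}$, and $X_F$ is empty if $F$ is nonreal.

By Theorem 1(a), the composite $N\to N^w\to\mathbf 1$ is onto on $\pi_{m+n\alpha}$. So $\pi_{m+n\alpha}\mathbf 1$ is both 2-divisible and killed by a power of 2. Hence it is zero. ∎

### The counterexample

**Proof of Theorem 1(c).** Let $C$ be a complex elliptic curve. Put $K=\bigcup_r\mathbb C(C^r)$, and let $x_i\in C(K)$ be the $i$-th projection. Adjoin independent variables to form
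$$F=K(a_{il}:1\le l\le i<\infty).$$
Since $C(F)=C(K)=C(\mathbb C)\oplus\bigoplus_i\operatorname{End}(C)x_i$, the classes $[x_i]$ are distinct in $\operatorname{Pic}(C_F)/2$.

Fix $m\in\{-1,2\}$ and $n\ge6$. For $w\ge7$ we have $E_{m+1,w}=\mathbb Z/2$. Over $\mathbb C$, its generator is a $d$-cycle by §4. Its image under the connecting map therefore lies in $J^{w+1}\subset\pi_{m+w\alpha}Y^{w+1}$, which is zero by Lemma 4. So the generator lifts to a class
$$z_w\in\pi_{m+1+w\alpha}Y^w.$$

Let $c_i\in\pi_{-1-\alpha}\mathbf 1(C_K)$ be the collapse onto $C_K/(C_K\smallsetminus x_i)\simeq S^{1+\alpha}$. Its motivic cohomology class is $[x_i]$. Over $F$, put
$$\xi_i=z_{n+i+1}\,[a_{i1}]\cdots[a_{ii}]\,c_i\ \in\ \pi_{m+n\alpha}Y^{n+i+1}(C_F).$$
By the Milnor sequence there is a class $\xi\in\pi_{m+n\alpha}\hat{\mathbf 1}(C_F)$ whose image in each $Y^0/Y^w$ is the finite sum $\sum\xi_i$. We show that $\xi$ has nonzero generic germ.

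Suppose that $\xi$ vanishes on a dense open $V$. The group $\operatorname{Pic}(V)/2$ is the quotient of $\operatorname{Pic}(C_F)/2$ by a finite subgroup. Choose $i$ so large that $[x_i]\ne0$ in $\operatorname{Pic}(V)/2$ and that $V$ is defined without the variables $a_{i1},\dots,a_{ii}$.

Put $w=n+i+1$ and $X=Y^0/Y^{w+1}$. By (1), $X$ is pulled back from $\mathbb C$. In the $X$-cohomology of $V$ we have $\xi_1+\dots+\xi_i=0$.

For a variable $a$, consider the residue at $a=0$, that is, the boundary map of the localisation sequence. If a class $y$ is defined without $a$, the residue kills $y$ and sends $[a]y$ to $y$, up to a unit. Taking residues in $a_{i1},\dots,a_{ii}$ therefore gives
$$z_wc_i=0\quad\text{in }\pi_{m+(w-1)\alpha}X(V).$$

By (F1), only $\mathrm{gr}^{w-1}$ and $\mathrm{gr}^w$ contribute in this weight. There is thus an exact sequence
$$\pi_{m+1+(w-1)\alpha}X(V)\to E_{m+1,w-1}\to\pi_{m+(w-1)\alpha}\mathrm{gr}^w(V)\to\pi_{m+(w-1)\alpha}X(V).$$
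The first map is onto, because it sends $z_{w-1}$ to the generator. So the last map is injective. But the third group has the summand
$$H^{2,1}(V;E_{m+1,w})=\operatorname{Pic}(V)/2,$$
in which $z_wc_i$ has component $[x_i]\ne0$. This is a contradiction. ∎

## References

* **[Ad]** J. F. Adams, *A periodicity theorem in homological algebra*, Proc. Cambridge Philos. Soc. 62 (1966).
* **[AM]** M. Andrews, H. Miller, *Inverting the Hopf map*, J. Topol. 10 (2017); arXiv:1710.08018.
* **[Ba]** T. Bachmann, *Motivic and real étale stable homotopy theory*, Compos. Math. 154 (2018).
* **[BH]** T. Bachmann, M. J. Hopkins, *η-periodic motivic stable homotopy theory over fields*, arXiv:2005.06778.
* **[BØ]** T. Bachmann, P. A. Østvær, *Topological models for stable motivic invariants of regular number rings*, Forum Math. Sigma 10 (2022); arXiv:2102.01618.
* **[GRSØ]** J. Gutiérrez, O. Röndigs, M. Spitzweck, P. A. Østvær, *Motivic slices and coloured operads*, J. Topol. 5 (2012).
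* **[Ho]** M. Hoyois, *From algebraic cobordism to motivic cohomology*, J. reine angew. Math. 702 (2015); arXiv:1210.7182.
* **[HKO]** P. Hu, I. Kriz, K. Ormsby, *Convergence of the motivic Adams spectral sequence*, J. K-Theory 7 (2011).
* **[Le]** M. Levine, *The homotopy coniveau tower*, J. Topol. 1 (2008).
* **[Mo]** F. Morel, *The stable $\mathbb A^1$-connectivity theorems*, K-Theory 35 (2005).
* **[OR]** K. Ormsby, O. Röndigs, *The homotopy groups of the η-periodic motivic sphere spectrum*, Pacific J. Math. 306 (2020); arXiv:1906.11670.
* **[ORØ]** K. Ormsby, O. Röndigs, P. A. Østvær, *Vanishing in stable motivic homotopy sheaves*, Forum Math. Sigma 6 (2018); arXiv:1704.04744.
* **[Ra]** D. C. Ravenel, *Complex cobordism and stable homotopy groups of spheres*, 2nd ed., AMS Chelsea, 2004.
* **[RSØ]** O. Röndigs, M. Spitzweck, P. A. Østvær, *The first stable homotopy groups of motivic spheres*, Ann. of Math. 189 (2019); arXiv:1604.00365.
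* **[Sp]** M. Spitzweck, *Relations between slices and quotients of the algebraic cobordism spectrum*, Homology Homotopy Appl. 12 (2010); arXiv:0812.0749.
* **[Vo]** V. Voevodsky, *Motivic cohomology with $\mathbb Z/2$-coefficients*, Publ. Math. IHÉS 98 (2003).
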